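\documentclass[10pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}

\title[Space-time regularity along the flow]{Optimal space-time regularity along the flow for supercritical quasi-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that solutions of the supercritical surface quasi-geostrophic equation with large critical data are analytic in time along particle paths, and we find the exact trade-off between this analyticity and Gevrey regularity in space. For data in $H^s$, $s\ge 2-\gamma$, a uniform bound with spatial Gevrey radius $at$ and time radius $bt$ holds if and only if $a+b<1$, or $(a,b)=(0,1)$ and $s>2$. The range $a+b<1$ is also obtained in critical Besov spaces. The estimates of D.~Li \cite{Li} correspond to $b=0$.
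\end{abstract}
\maketitle

\section{Introduction}
Fix $0<\gamma<1$. This paper is about real-valued solutions of the supercritical surface quasi-geostrophic equation
\begin{align}\label{sqg}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta+D^\gamma\theta=0,\quad (t,x)\in(0,\infty)\times\R^2,\\
u=R^\perp\theta=(-R_2\theta,R_1\theta),\qquad \theta|_{t=0}=\theta_0,
\end{cases}
\end{align}
where $D=(-\Delta)^{1/2}$ and $R_j=D^{-1}\partial_j$. The symmetry $\theta\mapsto\lambda^{\gamma-1}\theta(\lambda^\gamma t,\lambda x)$ singles out the critical spaces $H^{2-\gamma}$ and $B^{1+\frac2p-\gamma}_{p,q}$.

For $\gamma=1$ solutions are globally regular \cite{KNV07,CV10} and analytic in space and time \cite{Iwa20}. For $\gamma<1$ the local theory grew in three stages: 1) Miura \cite{Mi06} solved \eqref{sqg} for large data in $H^{2-\gamma}$, and Dong \cite{D10} found the polynomial smoothing rates; 2) Gevrey bounds with weights $e^{c(t)D^\alpha}$, $\alpha<\gamma$, were proved in \cite{Bis14,BMS15} (see \cite{JKM21} for generalized models); 3) Li reached $\alpha=\gamma$ with the following result.

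\begin{thmA}[{\cite[Theorems 1.1 and 1.2]{Li}}]
\textup{(i)} Let $\theta_0\in H^{2-\gamma}$ and $0<a<1$. For some $T>0$ there is a unique solution with $e^{atD^\gamma}\theta\in C([0,T];H^{2-\gamma})\cap L^2(0,T;H^{2-\frac\gamma2})$. Its norm in this space is at most $C(\gamma,a)\|\theta_0\|_{H^{2-\gamma}}$.

\textup{(ii)} Let $1\le p,q<\infty$ and $\theta_0\in B=B^{1+\frac2p-\gamma}_{p,q}$. For some $T>0$ there is a unique solution with $e^{\frac12tD^\gamma}\theta\in C([0,T];B)$. Its norm in this space is at most $C(\gamma,p,q)\|\theta_0\|_B$.
\end{thmA}

These solutions are smooth for $t>0$, and we continue them to a maximal interval $[0,T^*)$.

Theorem A is modelled on the identity $e^{tD^\gamma}\theta_{\rm lin}(t)=\theta_0$ for $\theta_{\rm lin}=e^{-tD^\gamma}\theta_0$. That identity is also a statement about time: the Taylor series of $\theta_{\rm lin}$ at time $t$ reaches back to time $0$. Analyticity in $t$ at fixed $x$ is already destroyed by a constant drift, because transport has higher order than $D^\gamma$. We therefore follow the fluid. Let $X_{t\to t'}$ be the flow map of $u$ from time $t$ to time $t'$, and put
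\[
\DD=\partial_t+u\cdot\nabla,\qquad e^{z\DD}\theta(t)=\sum_{k\ge0}\frac{z^k}{k!}\DD^k\theta(t).
\]
This is the Taylor series of $z\mapsto\theta(t+z)\circ X_{t\to t+z}$. For $a,b\ge0$ and a function space $B$, define
\begin{align}\label{defG}
G_{a,b}(t;B)=\sup_{\zeta\in\mathbb C,\ |\zeta|<1}\Big\|\sum_{k\ge0}\frac{(\zeta bt)^k}{k!}\,e^{atD^\gamma}\DD^k\theta(t)\Big\|_B,
\end{align}
with $G_{a,b}=\infty$ if the series fails to converge in $B$ for some such $\zeta$. Thus $G_{a,0}=\|e^{atD^\gamma}\theta(t)\|_B$. For $b>0$ Cauchy's inequalities give
\begin{align}\label{cauchy}
\|e^{atD^\gamma}\DD^k\theta(t)\|_B\le \frac{k!}{(bt)^k}\,G_{a,b}(t;B),\qquad k\ge0 .
\end{align}
For the linear equation the sum in \eqref{defG} is $e^{-(1-a+\zeta b)tD^\gamma}\theta_0$, so the admissible range in $H^s$ is $a+b\le1$. Our first theorem determines the nonlinear range completely.

\begin{thm}\label{thm1}
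Let $0<\gamma<1$, $s\ge2-\gamma$ and $a,b\ge0$.
\begin{enumerate}
\item Suppose that $a+b<1$, or that $(a,b)=(0,1)$ and $s>2$. For every $\theta_0\in H^s$ there is $T>0$ such that
\[
\sup_{0<t<T}G_{a,b}(t;H^s)\le C\|\theta_0\|_{H^s},\qquad C=C(\gamma,s,a,b).
\]
If $a+b<1$, then also $\int_0^TG_{a,b}(t;H^{s+\frac\gamma2})^2\,dt\le C\|\theta_0\|_{H^s}^2$.
\item In every other case, $\limsup_{t\to0}G_{a,b}(t;H^s)=\infty$ for all $\theta_0$ outside a meagre subset of $H^s$.
\end{enumerate}
\end{thm}

The estimate in Theorem A(i) is the case $s=2-\gamma$, $b=0$. The loss in $a<1$ cannot be removed, however large $s$ is. In the time direction, by contrast, the full linear radius $t$ is attained with a uniform bound, and this happens exactly when $s>2$. For such data and small $t$ we obtain a nonlinear form of $e^{tD^\gamma}\theta_{\rm lin}(t)=\theta_0$:
\[
\theta_0\circ X_{t\to0}=\lim_{\zeta\uparrow1}\sum_{k\ge0}\frac{(-\zeta t)^k}{k!}\DD^k\theta(t)\quad\text{in }L^2 .
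\]
Our second theorem extends Theorem A(ii), which is the pair $(a,b)=(\frac12,0)$.

\begin{thm}\label{thm2}
Let $0<\gamma<1$, $1\le p,q<\infty$, $B=B^{1+\frac2p-\gamma}_{p,q}$, and let $a,b\ge0$ with $a+b<1$. For every $\theta_0\in B$ there is $T>0$ such that
\[
\sup_{0<t<T}G_{a,b}(t;B)\le C(\gamma,p,q,a,b)\|\theta_0\|_B .
\]
\end{thm}

\begin{cor}\label{cor}
For data as in either theorem, every particle path $x(t)$, and $\theta(t,x(t))$, is real analytic on $(0,T^*)$. For each $\phi<\frac\pi2$ both extend holomorphically to a sector $\{|\arg t|<\phi,\ 0<|t|<T_\phi\}$, with $T_\phi$ independent of the path.
\end{cor}

Analyticity of paths is known for inviscid models: see Serfati \cite{Ser95} and Shnirelman \cite{Shn12} for the Euler equations, and Constantin, Vicol and Wu \cite{CVW15} for inviscid SQG with $C^{1,\alpha}$ velocity. We know of no earlier result of this kind with supercritical dissipation, where $\theta$ is not constant on paths and critical data need not be Lipschitz.

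\begin{rem*}
Theorem \ref{thm1}(2) concerns the bound. For $s\le2$ we do not decide whether the radius of convergence of $e^{z\DD}\theta(t)$ can be smaller than $t$; by part (1) it is at least $(1-o(1))t$. We also leave the line $a+b=1$ open in Besov spaces other than $H^s$.
\end{rem*}

The proofs use Theorem A as the starting point. We pass to Lagrangian variables as in \cite{CVW15} (see \cite{HK07} for their use in \eqref{sqg}) and treat the length of the time interval as a complex parameter, a device due to Angenent \cite{Ang90}. The main point is to label particles at the end of the interval where the Gevrey radius is largest. A single contraction argument then yields spatial smoothing, analyticity in time and the endpoint. Sharpness comes from short waves in a strained flow, in the spirit of \cite{FV91}.

Section 2 contains linear estimates, and Section 3 solves the Lagrangian system. The positive results are proved in Section 4 and Theorem \ref{thm1}(2) in Section 5.

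\section{Notation and preliminaries}
We use an inhomogeneous Littlewood--Paley decomposition $f=\sum_{j\ge0}f_j$, $f_j=P_jf$. The symbol $\phi_j$ of $P_j$ is supported in $|\xi|\le2^{j+1}$, and in $|\xi|\ge2^{j-1}$ if $j\ge1$. We write $\|f\|_{B^s_{E,q}}=\|(2^{js}\|f_j\|_E)_{j\ge0}\|_{\ell^q}$, $B^s_{p,q}=B^s_{L^p,q}$ and $H^\infty=\bigcap_kH^k$. All constants may depend on $\gamma$.

We work with an algebra $\M$ and a space $E$ in one of two settings:
\begin{itemize}
\item[(L)] $\M=L^r\cap L^\infty$ for a fixed $2\le r<\infty$, and $E=\M$ or $E=L^p$, $1\le p<\infty$;
\item[(W)] $\M=\{f\in L^2:\hat f\in L^1\}$, and $E=\M$ or $E=L^2$.
\end{itemize}
The norm of $\M$ in (W) dominates the one in (L) with $r=2$. The operator $R^\perp$ is uniformly bounded on the blocks $j\ge1$ in $E$, and on all blocks in $\M$. Also $\|\nabla u\|_{B^{s-1}_{p,q}}\lesssim\|\theta\|_{B^s_{p,q}}$ for $1\le p\le\infty$.

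For $\rho\ge0$ put $\|f\|_{E,\rho}=\|e^{\rho D^\gamma}f\|_E$. This norm is translation invariant. It increases with $\rho$, because $e^{-\rho D^\gamma}$ is convolution with a probability measure.

Let $FM$ be the Banach algebra of Fourier transforms of finite measures. Its norm is invariant under linear changes of variables. We use two facts for $\psi\in C_c^\infty$. A dyadic sum gives $|\xi|^\gamma\psi\in FM$, and exponentiation in $FM$ then gives
\begin{align}\label{F1}
\|e^{w|\xi|^\gamma}\psi\|_{FM}\le Ce^{C|w|},\qquad w\in\mathbb C .
\end{align}
If $\sigma$ is smooth and positive near $\operatorname{supp}\psi$, bounding finitely many derivatives gives
\begin{align}\label{F2}
\|e^{-w\sigma}\psi\|_{FM}\le Ke^{-c\re w},\qquad \re w>0,
\end{align}
where $K$ depends on $w$ only through an upper bound for $|w|/\re w$.

\begin{lem}\label{heat}
Let $\re w>0$. Then $\|e^{-wD^\gamma}f_0\|_E\le K\|f_0\|_E$, and $\|e^{-wD^\gamma}f_j\|_E\le Ke^{-c2^{j\gamma}\re w}\|f_j\|_E$ for $j\ge1$. In \textup{(W)} one has $K=1$. In \textup{(L)} the constant $K$ depends on an upper bound for $|w|/\re w$.
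\end{lem}
\begin{proof}
Case (W) is immediate. In (L), for $j\ge1$, rescale \eqref{F2}. For $j=0$, rescale to $|w|=1$ and sum \eqref{F1} and \eqref{F2} over dyadic blocks to get $\|e^{-w|\xi|^\gamma}\|_{FM}\le K$.
\end{proof}

The next lemma is a variant of the bilinear multiplier bounds in \cite{BMS15,Li} which allows an $L^\infty$ factor.

\begin{lem}\label{prod}
For band-limited $f,g$ we have $\|fg\|_{E,\rho}\le C\|f\|_{E,\rho}\|g\|_{\M,\rho}$, uniformly in $\rho\ge0$.
\end{lem}
\begin{proof}
Let $\sigma=|\xi|^\gamma+|\eta|^\gamma-|\xi+\eta|^\gamma$, so that $\sigma\gtrsim\min(|\xi|,|\eta|)^\gamma$. In (W), use $\sigma\ge0$ and Young's inequality. In (L) it suffices to show $e^{-\sigma}\in FM(\R^4)$. Indeed, by scaling, $e^{\rho D^\gamma}(fg)$ is then an integral of products of translates of $e^{\rho D^\gamma}f$ and $e^{\rho D^\gamma}g$ against a measure whose total variation is independent of $\rho$.

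By symmetry consider the pieces $e^{-\sigma}\phi_j(\xi)\phi_k(\eta)$ with $j\le k$. Let $L$ be a large integer. Note that $\|e^{-|\xi|^\gamma}\phi_j\|_{FM}\lesssim e^{-c2^{j\gamma}}$.

If $k\ge j+L$, then near the support the function $|\xi+\eta|^\gamma-|\eta|^\gamma$ and its derivatives in the variables $(2^{-j}\xi,2^{-k}\eta)$ are $O(\epsilon_{jk})$, where $\epsilon_{jk}=2^{j\gamma}2^{-(k-j)(1-\gamma)}$. Exponentiating in $FM$ gives
\[
\|(e^{-\sigma}-e^{-|\xi|^\gamma})\phi_j(\xi)\phi_k(\eta)\|_{FM}\lesssim e^{-c2^{j\gamma}}\epsilon_{jk}e^{C\epsilon_{jk}},
\]
which is summable for large $L$. The subtracted terms add up to $\sum_je^{-|\xi|^\gamma}\phi_j(\xi)\big(1-\sum_{k<j+L}\phi_k(\eta)\big)\in FM$.

If $j\le k<j+L$, the pieces with $j=0$ lie in $FM$ by \eqref{F1}. For $j\ge1$ insert a smooth cutoff to $|\xi+\eta|\le\epsilon2^j$. Outside it, \eqref{F2} gives the bound $Ce^{-c2^{j\gamma}}$. Inside it, \eqref{F1} bounds the factor $e^{|\xi+\eta|^\gamma}$ by $Ce^{C\epsilon^\gamma2^{j\gamma}}$. For small $\epsilon$ this is absorbed by $e^{-|\xi|^\gamma}\phi_j$.
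\end{proof}

For $s>0$, $1\le p,q\le\infty$ and $B=B^s_{p,q}$, we recall from \cite[Lemma 2.100]{BCD} that
\[
\big\|(2^{js}\|[u\cdot\nabla,P_j]g\|_p)_j\big\|_{\ell^q}\lesssim\|\nabla u\|_\infty\|g\|_B+\|\nabla g\|_\infty\|\nabla u\|_{B^{s-1}_{p,q}} .
\]
Let $\partial_tg+u\cdot\nabla g+\nu D^\gamma g=0$ with $\nu\in\{0,1\}$. The $L^p$ maximum principle for each block yields
\begin{align}\label{transp}
\|g(t)\|_B\le\|g(t_0)\|_B+C\int_{t_0}^t\big(\|\nabla u\|_\infty\|g\|_B+\|\nabla g\|_\infty\|\theta\|_B\big)dt' .
\end{align}
Take $\nu=0$, in either time direction, and apply Gr\"onwall's inequality. For Lipschitz $f\in B$ (mollify first) we get
\begin{align}\label{comp}
\|f\circ X_{t'\to t''}\|_B\le e^{CI}\Big(\|f\|_B+C\|\nabla f\|_\infty\int\|\theta\|_B\,dt\Big),\qquad I=\int\|\nabla u\|_\infty\,dt,
\end{align}
where both integrals are over the interval between $t'$ and $t''$.

\begin{lem}\label{basic}
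Let $\theta$ solve \eqref{sqg}.
\begin{enumerate}
\item For $s\ge2-\gamma$ and $\theta_0\in H^{2-\gamma}$,
\begin{align}\label{energy}
\tfrac d{dt}\|\theta\|_{H^s}^2+\|D^{\frac\gamma2}\theta\|_{H^s}^2\le C\|\theta\|_{H^{2-\frac\gamma2}}^2\|\theta\|_{H^s}^2,\qquad t>0 .
\end{align}
If $\theta_0\in H^s$, then $\sup_{[0,T]}\|\theta\|_{H^s}^2+\int_0^T\|\theta\|^2_{H^{s+\gamma/2}}dt\le C\|\theta_0\|_{H^s}^2$ for small $T$.
\item If $\|\theta\|_{H^2}\le K$ on $[t_0,t]$, then $\|\theta(t)\|_{H^k}\le C(k,K,t-t_0)$ for all $k$.
\item Let $s>1$ and $\M=L^2\cap L^\infty$. If $\theta_0\in H^\infty$ and $\|\theta_0\|_{B^s_{\M,\infty}}\le K$, then $\|\theta\|_{B^s_{\M,\infty}}\lesssim K$ on $[0,c/K]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $m(\xi)=\langle\xi\rangle^{2-\gamma}\min(\langle\xi\rangle,L)^{s-2+\gamma}$. Separating $|\eta|\le|\xi-\eta|/2$ from its complement, we find
\[
|m(\xi)-m(\xi-\eta)|\,|\xi-\eta|\lesssim|\eta|\,m(\xi-\eta)+|\xi-\eta|\,m(\eta),
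\]
uniformly in $L$. The product law $\dot H^{1-\frac\gamma2}\cdot\dot H^{\frac\gamma2}\subset L^2$ then gives
\[
\|[m(D),u\cdot\nabla]\theta\|_2\lesssim\|\theta\|_{H^{2-\gamma/2}}\|D^{\gamma/2}m(D)\theta\|_2.
\]
This proves \eqref{energy} with $\|m(D)\cdot\|_2$ in place of the $H^s$ norm. Integrate from $0$, use Theorem A(i), and let $L\to\infty$ to obtain (1).

For (2), interpolation in \eqref{energy} shows that $y=\|\theta\|_{H^k}^2$ obeys $y'+cy^{1+\frac\gamma{2k}}\le C$. For (3), \eqref{transp} gives $y(t)\le Cy(0)+C\int_0^ty^2$ for $y=\|\theta\|_{B^s_{\M,\infty}}$. The resulting Lipschitz bound controls all $H^k$ norms, so the solution exists on the stated interval.
\end{proof}

\section{Nonlinear estimates in Lagrangian variables}
Write $\delta_hf(x)=f(x)-f(x-h)$, $k_\gamma(h)=c_\gamma|h|^{-2-\gamma}$ and $k_0(h)=h^\perp/(2\pi|h|^3)$. Then
\[
D^\gamma f=\int k_\gamma(h)\delta_hf\,dh,\qquad R^\perp f=\lim_{L\to\infty}\int_{|h|<L}k_0(h)\delta_hf\,dh .
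\]
For $\beta\in\{0,\gamma\}$ let $k_{\beta,n}=\nabla^nk_\beta/n!$. By analyticity and homogeneity, $|k_{\beta,n}|+|h||\nabla k_{\beta,n}|\le C^{n+1}|h|^{-2-\beta-n}$. For $n\ge1$ define
\[
T_{\beta,n}(f^0,\dots,f^n)=\int k_{\beta,n}(h)[\delta_hf^1,\dots,\delta_hf^n]\,\delta_hf^0\,dh,\qquad N_\beta(Y,\Theta)=\sum_{n\ge1}T_{\beta,n}(\Theta,Y,\dots,Y).
\]
These converge absolutely for bounded Lipschitz functions, possibly complex valued, if $\|\nabla Y\|_\infty$ is small.

Suppose $X=\mathrm{id}+Y$ is real and preserves area, and let $\Theta=f\circ X$ with $f\in L^r$ bounded and Lipschitz. A change of variables replaces $k_\beta(h)$ by $k_\beta(h+\delta_hY)$. Since $Y$ is bounded, it alters the truncation $|h|<L$ only by an error $O(1/L)$. Taylor expansion therefore gives
\begin{align}\label{conj}
(D^\gamma f)\circ X=D^\gamma\Theta+N_\gamma(Y,\Theta),\qquad (R^\perp f)\circ X=R^\perp\Theta+N_0(Y,\Theta).
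\end{align}

\begin{lem}\label{block}
Let $f^l$ be a dyadic block of index $j_l$ for $0\le l\le n$, and let $j_i=\max_lj_l$. Then
\[
\|P_jT_{\beta,n}(f^0,\dots,f^n)\|_{E,\rho}\le C^{n+1}2^{j\beta}\|f^i\|_{E,\rho}\prod_{l\ne i}2^{j_l}\|f^l\|_{\M,\rho}.
\]
The left side vanishes unless $2^j\le4(n+1)2^{j_i}$.
\end{lem}
\begin{proof}
The last claim follows from Fourier supports. For the estimate we argue componentwise, omit $\rho$, and normalize $\|f^i\|_E=1$ and $2^{j_l}\|f^l\|_\M=1$ for $l\ne i$. Put $J=j_i$ and $J'=\max_{l\ne i}j_l$. For $l\ne i$, Bernstein's inequality gives
\[
\|\delta_hf^l\|_\M\lesssim\min(|h|,2^{-j_l}),\qquad\|\nabla f^l\|_\M\lesssim1,\qquad\|\delta_hf^l-h\cdot\nabla f^l\|_\M\lesssim2^{j_l}|h|^2 .
\]
Let $H_h=k_{\beta,n}(h)\prod_{l\ne i}\delta_hf^l$, so that $T_{\beta,n}=\int H_h\,\delta_hf^i\,dh$. By Lemma \ref{prod},
\begin{align}\label{Hh}
\|H_h\|_\M\le C^{n+1}|h|^{-2-\beta}\min\big(1,(2^{J'}|h|)^{-1}\big),\qquad\|\nabla_hH_h\|_\M\le C^{n+1}|h|^{-3-\beta}.
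\end{align}

\underline{Case $\beta=\gamma$.} The kernel $k_{\gamma,n}$ has parity $(-1)^n$, so $I_h=H_h\delta_hf^i$ satisfies $I_{-h}(x)=-I_h(x+h)$. Hence $T_{\gamma,n}=\frac12\int(I_h(x)-I_h(x+h))\,dh$, and
\[
\|P_jT_{\gamma,n}\|_E\le C^{n+1}\int\min(1,2^j|h|)|h|^{-2-\gamma}dh\le C^{n+1}2^{j\gamma}.
\]

\underline{Case $\beta=0$.} Let $\chi$ be smooth and radial, equal to $1$ for $|h|\le2^{-J}$ and to $0$ for $|h|\ge2^{1-J}$, with $|\nabla\chi|\lesssim2^J$. The part $\int\chi H_h\delta_hf^i\,dh$ is bounded by $C^{n+1}$, because $\|\delta_hf^i\|_E\lesssim2^J|h|$.

Next consider $\int(1-\chi)H_hf^i(x-h)\,dh$. If $J=0$, the first bound in \eqref{Hh} suffices. If $J\ge1$, write $f^i=\operatorname{div}g$ with $\|g\|_E\lesssim2^{-J}$ and integrate by parts in $h$. This gives the bound $C^{n+1}2^{-J}\int_{|h|\ge2^{-J}}|h|^{-3}dh\le C^{n+1}$.

It remains to bound $\int(1-\chi)H_h\,dh$ in $\M$. On $|h|\ge2^{-J'}$ use \eqref{Hh}. On $|h|\le2^{-J'}$ replace each $\delta_hf^l$ by $h\cdot\nabla f^l(x)$. The error is at most $C^{n+1}2^{J'}|h|^{-1}$, whose integral is bounded by $C^{n+1}$. The new integrand is odd in $h$ and integrates to zero.
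\end{proof}

Fix a weight $\rho(\tau)=\rho_0+\mu\tau\ge0$ on $0\le\tau\le1$. For $F(\tau,x)$ with blocks continuous in $\tau$, put
\[
\langle F\rangle_j^E=\sup_\tau\|F_j(\tau)\|_{E,\rho(\tau)},\qquad\|F\|_{s,E,q}=\big\|(2^{js}\langle F\rangle_j^E)_{j\ge0}\big\|_{\ell^q},\qquad\|F\|_*=\|F\|_{1,\M,1}.
\]
Let $[F]_{s,E,q}$ be the same expression with $j\ge1$ only. For initial data we use these symbols with the weight $\rho_0$.

Expand every argument of $T_{\beta,n}$ into blocks and apply Lemma \ref{block}, choosing $i=0$ whenever $j_0$ is maximal. This gives
\begin{align}\label{blocksum}
\langle T_{\beta,n}(\Theta,Y,\dots,Y)\rangle_j^E\le C^{n+1}2^{j\beta}\|Y\|_*^{n-1}\sum_{2^{j'}\ge2^j/(4n+4)}\Big(\|Y\|_*\langle\Theta\rangle_{j'}^E+1_{j'\ge1}\|\Theta\|_*\langle Y\rangle_{j'}^E\Big).
\end{align}
For $s>0$, summation in $j$ costs a factor $C_s(n+1)^s$. Hence, if $\|Y\|_*$ and $\|Y'\|_*$ are below a small constant,
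\begin{align}
\|N_\beta(Y,\Theta)\|_{s-\beta,E,q}&\lesssim_s\|Y\|_*\|\Theta\|_{s,E,q}+\|\Theta\|_*[Y]_{s,E,q},\label{tame}\\
\|N_\beta(Y,\Theta)-N_\beta(Y',\Theta')\|_{1-\beta,\M,1}&\lesssim\|Y\|_*\|\Theta-\Theta'\|_*+\|\Theta'\|_*\|Y-Y'\|_* .\label{lip}
\end{align}
The second estimate follows in the same way after telescoping. The terms with $n\ge2$ obey \eqref{tame} with an extra factor $\|Y\|_*$.

For $z\in\mathbb C$ and $\tau_0\in\{0,1\}$ we study the following system on $0\le\tau\le1$:
\begin{align}\label{sys}
\begin{cases}
\partial_\tau\Theta=-z\big(D^\gamma\Theta+N_\gamma(zV,\Theta)\big),&\Theta(0)=\Theta_0,\\
\partial_\tau V=R^\perp\Theta+N_0(zV,\Theta),&V(\tau_0)=0 .
\end{cases}
\end{align}

\begin{prop}\label{main}
Let $s>0$ and $1\le q\le\infty$. Assume that $\rho$ is maximal at $\tau_0$, that $\|\Theta_0\|_*\le A$, and that
\begin{align}\label{small}
|z|<1,\qquad d:=\re z-\mu>0,\qquad A\Big(|z|+\frac{|z|^2}d\Big)<c .
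\end{align}
Then \eqref{sys} has a solution with
\[
\|\Theta\|_*+\|V\|_*\le CA,\qquad\|\Theta\|_{s,E,q}+[V]_{s,E,q}\le C\|\Theta_0\|_{s,E,q}.
\]
The constants $c,C$ depend on $s$, and in \textup{(L)} also on $r$ and an upper bound for $|z-\mu|/d$.

On an open set of $z$ where these hypotheses hold, $\Theta(1)$ and $V(1)$ are holomorphic in $z$ with values in $L^\infty$. If $\|\Theta_0\|_{s,E,q}<\infty$, the Taylor series of $e^{\rho(1)D^\gamma}\Theta(1)$ converges in $B^s_{E,q}$ on every disc in that set.

Finally, there is $c_1>0$ such that for $0<z<1$ at most one solution satisfies $z(\|\Theta\|_*+\|V\|_*)\le c_1$ in the norms of \textup{(L)} with $\rho=0$.
\end{prop}
\begin{proof}
We iterate the map $(\Theta,V)\mapsto(\tilde\Theta,\tilde V)$ defined blockwise by
\[
\tilde\Theta=e^{-\tau zD^\gamma}\Theta_0-z\int_0^\tau e^{-(\tau-\tau')zD^\gamma}N_\gamma\,d\tau',\qquad\tilde V=\int_{\tau_0}^\tau(R^\perp\tilde\Theta+N_0)\,d\tau',
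\]
where $N_\beta=N_\beta(zV,\Theta)$. Conjugation by $e^{\rho(\tau)D^\gamma}$ replaces $z$ by $z-\mu$ in the semigroup. Lemma \ref{heat} therefore gives
\[
\langle\tilde\Theta\rangle_j^E\lesssim\|P_j\Theta_0\|_{E,\rho_0}+(1+|z|/d)\,2^{-j\gamma}\langle N_\gamma\rangle_j^E .
\]
For $\tau'$ between $\tau_0$ and $\tau$ we have $\rho(\tau')\ge\rho(\tau)$; this is the reason for the choice of $\tau_0$. Hence
\[
\langle\tilde V\rangle_j^E\lesssim\langle\tilde\Theta\rangle_j^E+\langle N_0\rangle_j^E\qquad\text{if $j\ge1$ or $E=\M$}.
\]
Put $\Gamma=|z|+|z|^2/d$, $U=\|\Theta\|_*+\|V\|_*$ and $U_s=\|\Theta\|_{s,E,q}+[V]_{s,E,q}$. By \eqref{tame},
\[
\tilde U\le C_1A+C_1\Gamma U^2,\qquad\tilde U_s\le C_2\|\Theta_0\|_{s,E,q}+C_2\Gamma UU_s .
\]
By \eqref{lip}, the Lipschitz constant of the map on the ball $U\le2C_1A$ is $O(\Gamma A)$. For small $c$ the map is thus a contraction of this ball. The iterates starting from $0$ satisfy $U_s\le2C_2\|\Theta_0\|_{s,E,q}$, and this passes to the limit. Uniqueness follows from the same difference estimate with $\rho=0$ and $\Gamma=2z$.

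Each block of each iterate is holomorphic in $z$, and the convergence is uniform, so the limit is holomorphic. Cauchy's formula and Minkowski's inequality give Cauchy's inequalities for the Taylor coefficients in $B^s_{E,q}$. These imply the stated convergence.
\end{proof}

We decrease $c$ so that the constructed solution always satisfies $|z|(\|\Theta\|_*+\|V\|_*)\le c_1$ in (L) with $\rho=0$. In setting (W) this refers to $r=2$.

\begin{lem}\label{ident}
Let $\theta$ solve \eqref{sqg} on $[t_0,t_0+z]$, where $0<z<1$, and let $0<\epsilon<1$. In setting \textup{(L)} put
\[
\Lambda=\Big(\sup_{[t_0,t_0+z]}\|\theta\|_{B^{1-\epsilon}_{\M,\infty}}\cdot\sup_{[t_0,t_0+z]}\|\theta\|_{B^{1+\epsilon}_{\M,\infty}}\Big)^{1/2}.
\]
With $X(\tau)=X_{t_0+\tau_0z\to t_0+\tau z}$, define $\Theta=\theta(t_0+\tau z)\circ X(\tau)$ and $V=(X(\tau)-\mathrm{id})/z$. If $z\Lambda$ is below a small constant depending on $\epsilon$ and $r$, then $\|\Theta\|_*+\|V\|_*\lesssim\Lambda$ for $\rho=0$. Moreover $(\Theta,V)$ equals any solution that Proposition \ref{main} produces from $\Theta_0=\Theta(0)$.
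\end{lem}
\begin{proof}
Interpolation gives $\|\nabla u\|_\infty+\|\nabla\theta\|_\infty\lesssim\Lambda$. By \eqref{comp}, the $B^{1\pm\epsilon}_{\M,\infty}$ norms of $\Theta$ and of $\partial_\tau V=u\circ X$ are bounded by a constant times the corresponding suprema for $\theta$. Interpolating blockwise gives $\|\Theta\|_*+\|V\|_*\lesssim\Lambda$. Since $\partial_\tau\Theta=-z(D^\gamma\theta)\circ X$, the pair solves \eqref{sys} by \eqref{conj}. It lies in the uniqueness class.
\end{proof}

\section{Proof of Theorems \ref{thm1}(1) and \ref{thm2}}
In Steps 1--4 we use setting (L) with $E=L^p$ and $r=\max(p,2)$, where $p=q=2$ for Sobolev data. Let $B=B^s_{p,q}$ for any fixed $s>0$. Assume $a+b<1$ and fix $\delta>0$ with $a+b+4\delta\le1$.

\medskip
Step 1. Smallness for short times. By Theorem A, $f=e^{\frac12tD^\gamma}\theta$ is continuous on $[0,T]$ with values in $B^{1+\frac2p-\gamma}_{p,q}$. Since $q<\infty$, compactness of its range and Bernstein's inequality give
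\[
\epsilon_j:=\sup_t2^{j(1-\gamma)}\|f_j(t)\|_\M\to0\qquad(j\to\infty).
\]
By Lemma \ref{heat}, $\|\theta_j(t)\|_\M\lesssim\epsilon_j2^{-j(1-\gamma)}e^{-ct2^{j\gamma}}$. Hence $\|\theta(t)\|_{B^{1\pm\gamma/2}_{\M,\infty}}=o(t^{-1\mp\frac12})$ as $t\to0$. On the interval $[\delta t,t]$, the quantity $\Lambda$ of Lemma \ref{ident} with $\epsilon=\gamma/2$ is therefore $o(1/t)$.

\medskip
Step 2. Smoothing in space, with labels at the final time. Take
\[
t_0=\delta t,\quad z=(1-\delta)t,\quad\tau_0=1,\quad\rho_0=0,\quad\mu=(1-2\delta)t,\quad\Theta_0=\theta(\delta t)\circ X_{t\to\delta t}.
\]
By Lemma \ref{ident}, $\|\Theta_0\|_*=o(1/t)$. By \eqref{comp}, $\|\Theta_0\|_B\lesssim S(t):=\sup_{[\delta t,t]}\|\theta\|_B$. Since $d=z-\mu=\delta t$, condition \eqref{small} holds for small $t$. Lemma \ref{ident} gives $\Theta(1)=\theta(t)$, and so Proposition \ref{main} yields
\begin{align}\label{space}
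\|e^{(1-2\delta)tD^\gamma}\theta(t)\|_B\lesssim S(t),\qquad\|e^{(1-2\delta)tD^\gamma}\theta(t)\|_{B^1_{\M,1}}=o(1/t).
\end{align}

\medskip
Step 3. Trading space radius for time radius. Now take
\[
\Theta_0=\theta(t),\quad\tau_0=0,\quad\rho_0=(1-2\delta)t,\quad\mu=-(b+2\delta)t,\quad|z|<(b+\delta)t .
\]
Then $d\ge\delta t$, $|z-\mu|\le2t$ and $\rho(1)\ge at$. By \eqref{space}, condition \eqref{small} holds on the whole disc for small $t$. Thus $e^{atD^\gamma}\Theta(1)$ is given there by a power series that converges in $B$ and is bounded by $CS(t)$. For small $z>0$, Lemma \ref{ident} gives $\Theta(1)=\theta(t+z)\circ X_{t\to t+z}$. So the Taylor coefficients of $\Theta(1)$ are $\DD^k\theta(t)/k!$, and for small $t$
\begin{align}\label{key}
G_{a,b}(t;B)\le C\sup_{\delta t\le t'\le t}\|\theta(t')\|_B .
\end{align}
With Theorem A(ii) this proves Theorem \ref{thm2}. With Lemma \ref{basic}(1) it proves the first bound of Theorem \ref{thm1}(1) for $a+b<1$. For $B=H^{s+\frac\gamma2}$, \eqref{energy} bounds the right side of \eqref{key} by $C\|\theta(\delta t)\|_B$. Squaring and integrating gives the second bound.

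\medskip
Step 4. Proof of Corollary \ref{cor}. For $0<t_0<T^*$ apply Proposition \ref{main} with $\Theta_0=\theta(t_0)$, $\tau_0=0$ and $\rho=0$. It applies on a sector $\{|\arg z|<\frac\pi4,\ 0<|z|<\eta\}$, with $\eta$ locally uniform in $t_0$. After decreasing $\eta$, Lemma \ref{ident} shows that paths, and the values of $\theta$ on them, are analytic on $(t_0,t_0+\eta)$. Hence they are analytic on $(0,T^*)$.

By Step 3 with $a=0$, they extend holomorphically to the discs $\{|t'-t|<bt\}$ for any $b<1$ and all small $t$. The extensions agree on the real axis, hence on overlaps. The union of these discs contains a truncated sector of any half-angle below $\arcsin b$.

\medskip
Step 5. The endpoint $(a,b)=(0,1)$, $s>2$. We use setting (W), where the constants do not depend on $\arg z$. Take $E=L^2$, $q=2$, $\Theta_0=\theta_0$, $\tau_0=0$ and $\rho=0$. Since $s>2$, we may take $A=C\|\theta_0\|_{H^s}$. On the disc $|z-t|<t$ we have
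\[
|z|<2t,\qquad |z|^2/\re z<2t .
\]
So \eqref{small} holds on this whole disc once $t<\frac12$ and $4At<c$. There $\Theta(1)$ is holomorphic with values in $H^s$ and bounded by $C\|\theta_0\|_{H^s}$.

By Lemma \ref{basic}(1) and the embedding $H^s\subset B^{s-1}_{\M,\infty}$, Lemma \ref{ident} applies when $t$ is small. It gives $\Theta(1)=\theta(z)\circ X_{0\to z}$ for $0<z<2t$. The Taylor coefficients of $\Theta(1)$ at $z=t$ are therefore $(\DD^k\theta(t))\circ X_{0\to t}/k!$. By \eqref{comp}, composition with $X_{t\to0}$ is bounded on $H^s$, uniformly for small $t$. Hence $G_{0,1}(t;H^s)\le C\|\theta_0\|_{H^s}$. \qed

\section{Proof of Theorem \ref{thm1}(2)}
Since $G_{a,b}$ increases with $a$ and $b$, it suffices to treat three cases:
\[
\text{(I) } a>0,\ a+b=1;\qquad\text{(II) } a=0,\ b=1,\ s\le2;\qquad\text{(III) } a=0,\ b>1 .
\]
For $m\in\mathbb N$, let $\mathcal E_m$ be the set of $\theta_0\in H^s$ with $T^*>1/m$ and $G_{a,b}(t;H^s)\le m$ for $0<t\le1/m$. We must show that each $\mathcal E_m$ is nowhere dense. For $\theta_0\in\mathcal E_m$ and $t\le1/m$, Corollary \ref{cor} gives
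\begin{align}\label{sumid}
e^{(t'-t)\DD}\theta(t)=\theta(t')\circ X_{t\to t'}\qquad\text{if }0<t'\le t\text{ and }t-t'<bt .
\end{align}

\begin{lem}\label{closed}
For $\theta_0\in\mathcal E_m$ and $0<t_1\le t\le1/m$ we have $\|\theta(t)\|_{H^k}\le C(k,m,t_1)$. Every $\theta_0\in H^\infty$ in the closure of $\mathcal E_m$ belongs to $\mathcal E_m$.
\end{lem}
\begin{proof}
We have $\|\theta(t)\|_{H^s}\le m$ and $\|D^\gamma\theta(t)\|_{H^s}\lesssim m/t$. The latter is clear if $a>0$. If $a=0$ it follows from \eqref{cauchy}, since $\DD\theta=-D^\gamma\theta$. As $s+\gamma\ge2$, Lemma \ref{basic}(2) gives the first claim.

Let $\theta_0^n\in\mathcal E_m$ converge to $\theta_0\in H^\infty$. The energy estimate for the difference of two solutions is
\begin{align}\label{stab}
\|\theta^n(t)-\theta(t)\|_2\le\|\theta_0^n-\theta_0\|_2\exp\int_0^t\|\nabla\theta\|_\infty dt' .
\end{align}
By interpolation, $\theta^n(t)\to\theta(t)$ in every $H^k$ for $0<t<T^*$, $t\le1/m$. So $\theta$ inherits the $H^k$ bounds, and $T^*>1/m$. Eliminating time derivatives by \eqref{sqg}, we see that $\DD^k\theta^n(t)\to\DD^k\theta(t)$ in $L^2$. By \eqref{cauchy}, the coefficients and the sums in \eqref{defG} converge weakly in $H^s$. Thus $G_{a,b}(t;H^s)\le m$.
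\end{proof}

Let $\bar\theta_0$ and $\varphi$ be real Schwartz functions with compact Fourier support, and let $\omega$ be a unit vector. Put
\[
\bar u_0=R^\perp\bar\theta_0,\qquad Q=-\gamma\,\omega\cdot(\omega\cdot\nabla)\bar u_0,\qquad w_\lambda=2\lambda^{-s}\varphi(x)\cos(\lambda\omega\cdot x).
\]
Let $\Pi_\lambda$ be the Fourier projection to $|\xi-\lambda\omega|\le\lambda/2$. From now on $r=2$. For large $\lambda$ we have $\|w_\lambda\|_{H^s}\lesssim\|\varphi\|_2$, and $w_\lambda$ is bounded in $B^s_{\M,\infty}$ in both settings. The next lemma computes the effect of the strain $Q$ on this wave at times of size $\lambda^{-\gamma/2}$.

\begin{lem}\label{wave}
Let $\lambda\to\infty$, and let $z$ and $\rho$ depend on $\lambda$. Assume that $\lambda^\gamma z^2\to\alpha\in\mathbb C$, that $\rho$ is maximal at $\tau_0$, and that $|\rho(\tau)-\tau\re z|\lesssim\lambda^{-\gamma}$. Let $(\Theta,V)$ solve \eqref{sys}, with $\|\Theta\|_{s,\M,\infty}+\|V\|_{s,\M,\infty}\lesssim1$ in either setting. Assume that $\Theta_0\to\bar\theta_0$ and $\lambda^s\Pi_\lambda(\Theta_0-w_\lambda)\to0$ in $L^2$. Then for $0\le\tau\le1$,
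\[
\liminf_{\lambda\to\infty}\lambda^s\|\Pi_\lambda e^{\tau zD^\gamma}\Theta(\tau)\|_2\ge\Big\|\varphi\exp\Big(-\alpha Q\big(\tfrac{\tau^2}2-\tau_0\tau\big)\Big)\Big\|_2 .
\]
\end{lem}
\begin{proof}
Since $s>1$, the norms $\|\Theta\|_*$ and $\|V\|_*$ are bounded. By \eqref{tame}, $\|N_\beta\|_{s-\beta,\M,\infty}=O(|z|)$. Put $W=V-(\tau-\tau_0)\bar u_0$.

For fixed $j$, \eqref{sys} gives $\partial_\tau\Theta_j=O(|z|)$. So $\Theta_j\to P_j\bar\theta_0$, and then $W_j\to0$, in $L^2$ uniformly in $\tau$. By Bernstein's inequality, $\langle W\rangle_j^\M\to0$. Since $2^j\langle W\rangle_j^\M\lesssim2^{j(1-s)}$, dominated convergence gives $\|W\|_*\to0$.

For $2^j\gtrsim\lambda$ we have $W_j=V_j$, and \eqref{sys} gives
\[
\partial_\tau\big(zV_j+R^\perp D^{-\gamma}\Theta_j\big)=zP_j\big(N_0-R^\perp D^{-\gamma}N_\gamma\big).
\]
Integrate from $\tau_0$, where the weight is largest. This yields
\[
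\langle zW\rangle_j^\M\lesssim2^{-js}(2^{-j\gamma}+|z|^2)\lesssim2^{-js}\lambda^{-\gamma}.
\]

Now write $N_\gamma=z(\tau-\tau_0)T_{\gamma,1}(\Theta,\bar u_0)+\mathcal R$. The remainder $\mathcal R$ consists of $T_{\gamma,1}(\Theta,zW)$ and the terms with $n\ge2$. For $2^j\sim\lambda$, \eqref{blocksum} and the two bounds on $W$ give
\begin{align}\label{rem}
\lambda^s|z|\langle\mathcal R\rangle_j^\M\lesssim\lambda^\gamma|z|\big(|z|\|W\|_*+\lambda^{-\gamma}+|z|^2\big)\to0 .
\end{align}
Since $\operatorname{div}\bar u_0=0$, integration by parts in $h$ shows that
\[
T_{\gamma,1}(\Theta,\bar u_0)=\bar u_0\cdot\nabla D^\gamma\Theta-D^\gamma(\bar u_0\cdot\nabla\Theta).
\]

Let $g_\lambda=\lambda^se^{-i\lambda\omega\cdot x}\Pi_\lambda e^{\tau zD^\gamma}\Theta$. For $|\xi|\le2\lambda$ we have $|e^{\tau z|\xi|^\gamma}|\lesssim e^{\rho(\tau)|\xi|^\gamma}$. So $g_\lambda$ is bounded in $L^2$, and $g_\lambda(0)\to\varphi$. Let $\eta$ lie in a fixed compact set, and write $\xi=\lambda\omega+\eta$ and $\xi'=\lambda\omega+\eta'$. By \eqref{rem},
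\[
\partial_\tau\hat g_\lambda(\eta)=-z^2(\tau-\tau_0)\int e^{\tau z(|\xi|^\gamma-|\xi'|^\gamma)}(|\xi'|^\gamma-|\xi|^\gamma)\,i\xi'\cdot\hat{\bar u}_0(\eta-\eta')\,\hat g_\lambda(\eta')\frac{d\eta'}{(2\pi)^2}+o(1)
\]
in $L^2_\eta$, uniformly in $\tau$. Here $\eta'$ also stays in a compact set, and
\[
|\xi'|^\gamma-|\xi|^\gamma=-\gamma\lambda^{\gamma-1}\omega\cdot(\eta-\eta')+O(\lambda^{\gamma-2}).
\]
The kernel in the integral is therefore $\lambda^\gamma(\hat Q(\eta-\eta')+o(1))$. By the Arzel\`a--Ascoli theorem, every sequence $\lambda\to\infty$ has a subsequence along which $g_\lambda$ converges weakly in $L^2$, uniformly in $\tau$. The limit solves $\partial_\tau g=-\alpha(\tau-\tau_0)Qg$ with $g(0)=\varphi$. The claim follows from weak lower semicontinuity of the norm.
\end{proof}

Suppose now that the closure of $\mathcal E_m$ contains an open ball $\mathcal O\subset H^s$. By Lemma \ref{closed}, $\mathcal O\cap H^\infty\subset\mathcal E_m$.

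\medskip
Step 1. Choice of the background. For $\omega=e_1$ we have $Q(0)=\gamma\partial_1R_2\bar\theta_0(0)$, and $\omega=e_2$ gives the opposite value. So we can choose $\bar\theta_0\in\mathcal O$ and $\omega$ with $Q(0)>0$. If $s\le2$, this linear functional is unbounded on $H^s$, because $\xi_1\xi_2|\xi|^{-1}\langle\xi\rangle^{-s}\notin L^2$. In case (II) we can therefore arrange $Q(0)>4m$.

Fix $\varphi$ with $\varphi(0)\ne0$ and $\|\varphi\|_2$ small compared with the distance from $\bar\theta_0$ to $\partial\mathcal O$. Let $\bar\theta$ be the solution with data $\bar\theta_0$, and let $\bar X$ be its flow.

\medskip
Step 2. Case (I). Fix $\kappa>0$ and put
\[
t=\kappa\lambda^{-\gamma/2},\qquad\theta_0=\bar\theta_0+w_\lambda\circ\bar X_{0\to t}.
\]
By \eqref{comp}, for large $\lambda$ the datum $\theta_0$ lies in $\mathcal O\cap H^\infty$ and is bounded in $B^s_{\M,\infty}$, in setting (L). By Lemma \ref{basic}(3) and \eqref{comp}, the same bound holds, up to a constant, for $\theta$ on $[0,t]$ and for $\Theta_0=\theta_0\circ X_{t\to0}$. In particular $\|\Theta_0\|_*\le A$, with $A$ independent of $\lambda$.

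Apply Proposition \ref{main} with $E=\M$, $q=\infty$ and
\[
z=t,\qquad\tau_0=1,\qquad\rho(\tau)=\tau(t-Lt^2).
\]
Here $|z-\mu|=d=Lt^2$, so \eqref{small} holds for a large fixed $L$ and all large $\lambda$. By Lemma \ref{ident}, $\Theta(a)=\theta(at)\circ X_{t\to at}$. We claim that
\begin{align}\label{upI}
\|e^{atD^\gamma}\Theta(a)\|_{H^s}\le m .
\end{align}
If $b=0$, this is the definition of $\mathcal E_m$. If $b>0$, let $t'\downarrow at$ in \eqref{sumid} and use Fatou's lemma.

It remains to check the hypotheses of Lemma \ref{wave} on $\Theta_0$. By \eqref{stab}, with $\bar\theta$ as the reference solution, $\|u-R^\perp\bar\theta\|_2\lesssim\lambda^{-s}$ on $[0,t]$. The flows preserve area, so Gr\"onwall's inequality gives $\|X_{t\to0}-\bar X_{t\to0}\|_2\lesssim t\lambda^{-s}$. Since $\nabla\theta_0$ is uniformly bounded,
\[
\Theta_0=\bar\theta_0\circ\bar X_{t\to0}+w_\lambda+o(\lambda^{-s})\quad\text{in }L^2 .
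\]
The first term tends to $\bar\theta_0$ in $L^2$ and is bounded in $H^{s+1}$. So Lemma \ref{wave} applies with $\alpha=\kappa^2$, and \eqref{upI} gives
\[
\|\varphi\,e^{\kappa^2(a-a^2/2)Q}\|_2\le2^sm .
\]
This is false for large $\kappa$, since $Q(0)>0$, $\varphi(0)\neq0$ and $0<a\le1$.

\medskip
Step 3. Cases (II) and (III). Put $t=1/m$, $\theta_0=\bar\theta_0+w_\lambda$ and
\[
z_\lambda=\ell\lambda^{-\gamma}+i\kappa\lambda^{-\gamma/2}.
\]
In case (II) take $\kappa>0$ and $\ell=m\kappa^2$. In case (III) take $\kappa=0$ and $\ell<0$. For large $\lambda$, we have $\theta_0\in\mathcal E_m$ and $z_\lambda$ lies in the disc $|z-t|<bt$.

We use setting (W) with $E=\M$, $q=\infty$, $\Theta_0=\theta_0$, $\tau_0=0$ and $\rho(\tau)=L\lambda^{-\gamma}(1-\tau)$. For each fixed $L$ and large $\lambda$, the norm $\|\Theta_0\|_{s,\M,\infty}$ is bounded, and
\[
\|\Theta_0\|_*\le A:=\|\bar\theta_0\|_{B^1_{\M,1}}+1,
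\]
because the wave contributes only $O_L(\lambda^{1-s})$. At $z=z_\lambda$ we have $|z|^2/d\to\kappa^2/(\ell+L)$. So \eqref{small} holds at $z_\lambda$ if $L$ is large.

The set of $z$ satisfying \eqref{small} is convex and contains $0$. Its intersection with the disc is therefore connected, and it contains $z_\lambda$ and all small $z>0$. For small $z>0$, Lemma \ref{ident} and \eqref{sumid} give
\[
\Theta(1)=F\circ X_{0\to t},\qquad F=e^{(z-t)\DD}\theta(t).
\]
By the identity theorem this also holds at $z=z_\lambda$, and there $\|F\|_{H^s}\le m$.

By Lemmas \ref{basic}(3) and \ref{closed}, $I=\int_0^t\|\nabla u\|_\infty dt'$ is bounded uniformly in $\lambda$. Moreover $\|\nabla F\|_\infty\le e^I\|\nabla\Theta(1)\|_\infty\lesssim e^IA$. Hence \eqref{comp} gives $\|\Theta(1)\|_{H^s}\le C_0$ for large $\lambda$, with $C_0$ independent of $\ell$, $\kappa$ and $L$.

Finally apply Lemma \ref{wave} with $\alpha=-\kappa^2$ and $\tau=1$. On the support of $\Pi_\lambda$, the factor $|e^{z_\lambda|\xi|^\gamma}|$ is at most $e^{2\ell}$ in case (II) and at most $e^{\ell/2}$ in case (III). We obtain
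\[
\|\varphi\,e^{\kappa^2(Q/2-2m)}\|_2\le2^sC_0\quad\text{in case (II)},\qquad e^{|\ell|/2}\|\varphi\|_2\le2^sC_0\quad\text{in case (III)}.
\]
The first inequality fails for large $\kappa$, since $Q(0)>4m$. The second fails for large $|\ell|$. Thus every $\mathcal E_m$ is nowhere dense, and Theorem \ref{thm1} is proved. \qed

\end{document}
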